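\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem*{thrm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{defn}{Definition}
\newtheorem*{exs}{Examples}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\newcommand{\id}{\mathrm{id}}
\newcommand{\M}{\mathcal M}
\newcommand{\ov}{\overline}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Hopf algebra structures on Ore extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T=R[x;\sigma,\delta]$ be a skew polynomial extension of a Hopf algebra $R$ over any field, all antipodes being bijective. We determine when the Hopf structure of $R$ extends to $T$, with no further hypothesis on $R$ or on the coproduct of $x$. After a change of variable, $\sigma$ is a winding automorphism and $\Delta(x)-x\otimes1\in R\otimes T$. If $R$ is semiprime, then $\Delta(x)=a\otimes x+x\otimes1+w$ with $a$ group-like and $w\in R\otimes R$. Over every field there is an example, with $R$ finite dimensional, in which no choice of variable has this form. This settles a question of Brown, O'Hagan, Zhang and Zhuang.
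\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{history}
Let $R$ be a Hopf algebra over a field $F$. Panov \cite{Pa} asked which skew polynomial algebras $T=R[x;\sigma,\delta]$ carry a Hopf structure with $R$ as a Hopf subalgebra, and he described those in which $x$ is skew primitive. Brown, O'Hagan, Zhang and Zhuang \cite{BOZZ} call such a Hopf algebra $T$ a \emph{Hopf Ore extension} (HOE) of $R$ if the variable can be chosen so that
\begin{equation}\label{HOE}
\Delta(x)=a\otimes x+x\otimes b+v(x\otimes x)+w,\qquad a,b\in R,\quad v,w\in R\otimes R.
\end{equation}
Their main theorem classifies the HOEs of a domain. They asked whether \eqref{HOE} can always be arranged \cite[\S2.1]{BOZZ}, and showed that it can when $R$ is connected and $F$ is algebraically closed of characteristic $0$. Bell, Le\'on S\'anchez and Moosa \cite{BLM} proved the same for commutative affine $R$ in characteristic $0$. The strongest earlier result we know is due to Huang \cite[Theorem 1.3]{Hu}, who proved it when $R$ is noetherian and $R\otimes R$ is a domain. Here we treat arbitrary $R$.

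\subsection{The coproduct of the indeterminate}\label{main}
Our main result answers Panov's question without assuming anything about $\Delta(x)$. As in \cite{BOZZ}, antipodes are bijective throughout.

\begin{thrm}
Let $R$ be a Hopf $F$-algebra and let $T=R[x;\sigma,\delta]$.
\begin{enumerate}
\item Suppose that $T$ is a Hopf algebra with Hopf subalgebra $R$. After a change of variable, $\sigma=\tau^\ell_\chi$ for a character $\chi$ of $R$, and
\begin{equation}\label{normal}
\varepsilon(x)=0,\qquad \Delta(x)=x\otimes1+\Theta\quad\text{with }\Theta\in R\otimes T.
\end{equation}
These data satisfy
\begin{enumerate}
\item[(a)] $\varepsilon\delta=0$, $(\varepsilon\otimes\id)\Theta=x$ and $(\id\otimes\varepsilon)\Theta=0$;
\item[(b)] $\Delta\delta(r)-\delta(r_1)\otimes r_2=\Theta\,\Delta(r)-\Delta\sigma(r)\,\Theta$ for all $r\in R$;
\item[(c)] $\Theta\otimes1+(\Delta\otimes\id)\Theta=(\id\otimes\Delta)\Theta$.
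\end{enumerate}
\item Conversely, if $\sigma=\tau^\ell_\chi$ and $\Theta\in R\otimes T$ satisfies {\rm(a)--(c)}, then \eqref{normal} makes $T$ a Hopf algebra with Hopf subalgebra $R$.
\end{enumerate}
\end{thrm}

\subsection{Hopf Ore extensions}\label{crit}
The element $\Theta$ need not be linear in $x$. The next theorem shows that this is the only obstruction to \eqref{HOE}, and that it forces $R$ to have a nonzero nilpotent ideal.

\begin{thrm}
Let $T$ be as in Theorem {\rm\ref{main}(i)}, and let $d$ be the degree of $\Theta$ in $x$.
\begin{enumerate}
\item $T$ is a HOE of $R$ if and only if $d=1$. In that case
\begin{equation}\label{standard}
\Delta(x)=a\otimes x+x\otimes1+w,\qquad a\in G(R),\quad w\in R^+\otimes R^+.
\end{equation}
\item If $d>1$, the leading term of $\Theta$ is $y\otimes x^d$, where $y$ is a nonzero normal element of $R$ with $y^d=0$. In particular, if $R$ is semiprime then $T$ is a HOE of $R$.
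\item Over every field there is an example with $R$ finite dimensional and $d>1$.
\end{enumerate}
\end{thrm}

So the question of \cite[\S2.1]{BOZZ} has a negative answer in every characteristic, and a positive answer for all semiprime $R$. Noetherian semiprime Hopf algebras have bijective antipode \cite{Sk2}, so part (ii) contains the results recalled in \S\ref{history}.

\subsection{Consequences}\label{conseq}
The first part of the next result is the classification of \cite{BOZZ}, now for semiprime $R$ and without hypothesis \eqref{HOE}. The other two parts answer the first question of \cite[\S2.7]{BOZZ}.

\begin{cor}
Let $R$ be a Hopf $F$-algebra and let $T=R[x;\sigma,\delta]$.
\begin{enumerate}
\item Let $R$ be semiprime. The Hopf structure of $R$ extends to $T$ if and only if, after a change of variable, there are a character $\chi$, an element $a\in G(R)$ and an element $w\in R^+\otimes R^+$ such that, for all $r\in R$,
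\begin{gather*}
\sigma(r)=\chi(r_1)r_2=ar_1a^{-1}\chi(r_2),\\
\Delta\delta(r)-\delta(r_1)\otimes r_2-ar_1\otimes\delta(r_2)=w\Delta(r)-\Delta\sigma(r)w,\\
w\otimes1+(\Delta\otimes\id)w=a\otimes w+(\id\otimes\Delta)w.
\end{gather*}
Every extension of the Hopf structure arises in this way, with coproduct \eqref{standard}.
\item If $T$ is a Hopf algebra with Hopf subalgebra $R$, then $T$ and $R$ have the same coradical. If also $R$ is affine, then $\GKdim T=\GKdim R+1$.
\item If, in {\rm(ii)}, $x$ satisfies \eqref{HOE}, then $S(x)=\alpha x+\beta$ with $\alpha\in R^\times$ and $\beta\in R$.
\end{enumerate}
\end{cor}

\subsection{The method}
The arguments of \cite{BOZZ,Hu} compare leading coefficients, which may be zero divisors in our setting. We count ranks instead. In \S\ref{frames} we introduce \emph{frames}, which are left coideals of $T$ that are $R$-bimodules of finite rank. In \S\ref{products} we choose frames whose product is as small as possible, and obtain a multiplicative filtration of $T$ whose layers have a constant rank $\rho$. In \S\ref{rankone} we show that $\rho=1$, which yields the new variable. The theorems are deduced in \S\ref{proofs}.

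The minimisation in \S\ref{products} adapts Hamidoune's isoperimetric method \cite{Ha}. Proposition \ref{olson} is an analogue of Olson's inequality \cite{Ol}; linear versions of these tools appear in \cite{EL,BSZ}. The use of an extremal ratio in \S\ref{uniform} is modelled on Skryabin's freeness theorems \cite{Sk1}.

\subsection{Notation}
The field $F$ is arbitrary. We write $\Delta(h)=h_1\otimes h_2$, $R^+=\ker\varepsilon$, and $G(R)$ for the set of group-like elements. The winding automorphisms of a character $\chi$ are $\tau^\ell_\chi(r)=\chi(r_1)r_2$ and $\tau^r_\chi(r)=r_1\chi(r_2)$. In $T$ we have $xr=\sigma(r)x+\delta(r)$, with $\sigma$ an automorphism. A \emph{change of variable} replaces $x$ by any $z$ with $T=R[z;\sigma',\delta']$. We put $T_{\le n}=\sum_{i\le n}Rx^i=\sum_{i\le n}x^iR$. Comodules are left $T$-comodules unless stated otherwise.

\section{Hopf modules and frames}\label{frames}

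In \S\S\ref{frames}--\ref{rankone}, $T=R[x;\sigma,\delta]$ is a Hopf algebra with Hopf subalgebra $R$. Subtracting a scalar from $x$, we assume that $\varepsilon(x)=0$; hence $\varepsilon\delta=0$. The same hypotheses hold for $T^{\mathrm{op}}$. The \emph{mirror} of a statement is the result of applying it to $T^{\mathrm{op}}$.

\subsection{Induced modules}
Call a finite dimensional $R$-module \emph{triangular} if its composition factors have dimension one. For a character $\lambda$ of $R$, let $F_\lambda$ be the corresponding module, with $F=F_\varepsilon$. The right $T$-module $F_\lambda\otimes_RT$ is free of rank one over $F[x]$, and its elements of degree at most $n$ form a triangular $R$-submodule.

Put $C=T/R^+T=F\otimes_RT$. This is a right $T$-module coalgebra, and bars denote images in $C$. With $\chi=\varepsilon\sigma$ and $C^+=\ker\varepsilon_C$, we have
\begin{equation}\label{xbar}
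\bar xr=\chi(r)\bar x\quad(r\in R),\qquad C^+=\bar xF[x]=\bar xT.
\end{equation}
If $0\ne u\in C$ spans an $R$-submodule $F_\lambda$, then
\begin{equation}\label{inj}
F_\lambda\otimes_RT\longrightarrow C:\ 1\otimes t\mapsto ut\quad\text{is injective},
\end{equation}
since it is a nonzero map between free $F[x]$-modules of rank one.

\subsection{Hopf modules}\label{hopfmod}
Let $\M$ be the category of right $R$-modules $X$ with a coaction $m\mapsto m_{-1}\otimes m_0$ that sends $mr$ to $m_{-1}r_1\otimes m_0r_2$. The \emph{rank} of $X$ is $|X|=\dim X/XR^+$. A \emph{Hopf bimodule} is an $R$-bimodule with a coaction that is compatible in this way with both actions. If $E$ is a comodule and $Y$ is a Hopf bimodule, then $E\otimes X$ and $X\otimes_RY$ lie in $\M$, with the diagonal coactions. Parts (i) and (ii) of the next lemma are standard; compare \cite{Ta,MW}.

\begin{lemma}
\begin{enumerate}
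\item The functor $X\mapsto X/XR^+$ is exact and faithful on $\M$. So rank is additive, $R$ is simple in $\M$, and an object of finite rank is a quotient of $E\otimes R$ for some finite dimensional comodule $E$.
\item If $|X|<\infty$, then $X$ is a finitely generated projective $R$-module. Moreover $X^\vee=\Hom_R(X,R)$ is a comodule for which evaluation $X^\vee\otimes X\to R$ is colinear.
\item A Hopf bimodule $X$ is free of rank $|X|$ on each side.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map
\begin{equation}\label{galois}
X\otimes_RT\longrightarrow T\otimes X/XR^+:\quad m\otimes t\mapsto m_{-1}t\otimes\ov{m_0}
\end{equation}
has inverse $t\otimes\ov m\mapsto m_0\otimes S^{-1}(m_{-1})t$. Since $T$ is a free left $R$-module, the functor is exact and faithful. For the last claim, take a subcomodule $E\subseteq X$ that maps onto $X/XR^+$.

(ii) With the diagonal action, $R\otimes X$ is a free right $R$-module, and hence so is $T\otimes X$. The coaction $X\to T\otimes X$ is $R$-linear and is split by $\varepsilon\otimes\id$, so $X$ is projective. The coaction on $X^\vee$ is given by
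$$\phi_{-1}\otimes\phi_0(m)=\phi(m_0)_1S^{-1}(m_{-1})\otimes\phi(m_0)_2.$$

(iii) Now \eqref{galois} is a map of $R$-$T$-bimodules, with $R$ acting diagonally on the target. Factoring out the image of right multiplication by $x$ gives $X\cong R\otimes X/XR^+$ as left $R$-modules. So $X$ is left free of rank $|X|$, and $\dim X/R^+X=|X|$. The mirror statement gives freeness on the right.
\end{proof}

By (iii), a Hopf bimodule has the same rank for $T$ as for $T^{\mathrm{op}}$.

We shall also use Takeuchi's theorem \cite[Theorem 1]{Ta}, which applies because $T$ is faithfully flat over $R$. It says that $X\mapsto X/R^+X$ is an equivalence from the mirror of $\M$ to the category of left $C$-comodules. Under it, a left coideal $D\subseteq C$ corresponds to $\{t\in T:t_1\otimes\ov{t_2}\in T\otimes D\}$.

\subsection{Frames}\label{gap}
\begin{defn}
A \emph{frame} is a Hopf sub-bimodule $U\subseteq T$ of finite rank containing $1$.
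\end{defn}

If $H\ni1$ is a finite dimensional subcoalgebra of $T$, then $RHR$ lies in some $T_{\le h}$, and so it is a frame. Thus every finite subset of $T$ lies in a frame. Sums and products of frames are frames. By Lemma \ref{hopfmod} and its mirror, frames $U$ and $V$ satisfy
$$\dim\ov U=|U|,\qquad \ov{UV}=\ov UV,\qquad U\subseteq V\iff\ov U\subseteq\ov V.$$
Also $F_\lambda\otimes_RU$ is a subspace of $F_\lambda\otimes_RT$ of dimension $|U|$. We fix a frame $K$ containing $x$, so that $T=\bigcup_NK^N$, where $K^0=R$.

\begin{lemma}
\begin{enumerate}
\item Let $U,W$ be frames with $x\in W\subseteq T_{\le h}$. For all large $N$, every element of $\ov{UW^N}$ has degree less than $|UW^N|+h^2$.
\item The ranks $|K^{N+1}/K^N|$ are bounded.
\item Every simple object of $\M$ embeds in $R$ or in some $K^{N+1}/K^N$. In particular, the simple objects have bounded rank.
\end{enumerate}
\end{lemma}

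\begin{proof}
(i) Let $t_N$ be the largest degree occurring in $\ov{UW^N}$. Then $t_N<t_{N+1}\le t_N+h$. The space $\ov{UW^N}$ contains elements of degrees $0,\dots,N$. For each $i\le N-h$ it also contains elements of degrees $t_i,\dots,t_i+h$. So, once $N\ge\max(h,t_0)$, all degrees up to $t_{N-h}$ occur, and $|UW^N|>t_{N-h}\ge t_N-h^2$.

(ii) Take $U=R$ and $W=K$. For large $N$, (i) gives $|K^{N+1}|\le t_N+h+1\le|K^N|+h^2+h$.

(iii) Let $X$ be simple, and let $\phi$ be a nonzero functional on $X/XR^+$. Then $m\mapsto m_{-1}\phi(\ov{m_0})$ is a nonzero morphism $X\to T$. Consider the least $N$ for which $K^N$ contains its image.
\end{proof}

\subsection{Growth of modules}\label{growth}
\begin{lemma}
Let $Z$ be a triangular $R$-submodule of a left $T$-module. Then $\dim K^NZ/|K^N|$ converges to an integer as $N\to\infty$.
\end{lemma}

\begin{proof}
The limit will be the rank of $TZ=F[x]Z$ over $F[x]$. We first show that
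\begin{equation}\label{lower}
\dim K^NZ\ge|K^N|\rank TZ.
\end{equation}
Take a submodule $Z'\subset Z$ with $Z/Z'\cong F_\lambda$. Then $TZ/TZ'$ is a quotient of $T\otimes_RF_\lambda$, so it is finite dimensional or equal to $T\otimes_RF_\lambda$. In the second case the image of $K^NZ$ in it has dimension $|K^N|$. So \eqref{lower} follows by induction on $\dim Z$.

The kernel of $T\otimes_RZ\to TZ$ is finitely generated over $F[x]$. It is therefore $TZ_1$ for some triangular $Z_1\subseteq K^c\otimes_RZ$. Applying \eqref{lower} to $Z_1$ and using Lemma \ref{gap}(ii), we get
$$\dim K^NZ\le|K^N|\dim Z-|K^{N-c}|\rank TZ_1=|K^N|\rank TZ+O(1).\qedhere$$
\end{proof}

\section{Products of frames}\label{products}

\subsection{Minimal frames}\label{minimal}
Fix frames $U_0$ and $V$. Let $X\in\M$ have finite rank. Call a subobject $P\subseteq X\otimes_RT$ \emph{admissible} if it has finite rank and contains $X\otimes_RU_0$. Put
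$$f(P)=|PV|-|P|\ge0,\qquad\kappa=\inf f(P)/|X|,$$
where the infimum is over all nonzero $X$ and all admissible $P$. An admissible $P$ is \emph{minimal} if $f(P)=\kappa|X|$. Taking $X=R$, this applies to frames containing $U_0$. If $P$ is minimal, so is $E\otimes P$ for every finite dimensional comodule $E$.

Consider an exact sequence of colinear right $T$-module maps
$$0\to X'\otimes_RT\to X\otimes_RT\to X''\otimes_RT\to0,\qquad|X|=|X'|+|X''|.$$
Let $P'$ be the intersection of $P$ with the first term, and $P''$ its image in the last. Then $|P|=|P'|+|P''|$ and $|PV|\ge|P'V|+|P''V|$, so
\begin{equation}\label{super}
f(P)\ge f(P')+f(P'').
\end{equation}
Hence, if $P$ is minimal and $P',P''$ are admissible, then $P'$ and $P''$ are minimal. They are always admissible when the sequence is induced by an exact sequence in $\M$.

\begin{lemma}
\begin{enumerate}
\item There is a minimal frame.
\item If $U$ and $U'$ are minimal frames, then $U+U'$ is minimal. So is $X\otimes_RU$, for every $X$ of finite rank.
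\item If $U$ is a minimal frame and $Y$ is a frame with $YU_0\subseteq U$, then $YU$ and $\{t\in T:Yt\subseteq U\}$ are minimal frames.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{super}, $\kappa$ may be computed using simple $X$ only. These have bounded rank, so the infimum is attained, say by $P\subseteq X\otimes_RT$. The image $U$ of $X^\vee\otimes P$ in $T$ under evaluation is a Hopf sub-bimodule. It has finite rank, because $P\subseteq X\otimes_RK^N$ for some $N$. So $U$ is already the image of $E\otimes P$ for some nonzero finite dimensional subcomodule $E\subseteq X^\vee$. Evaluation $E\otimes X\to R$ is onto, since $R$ is simple. Hence $U$ is minimal.

(ii) Use the epimorphisms $R\oplus R\to R$ and $E\otimes R\to X$.

(iii) Choose a finite dimensional subcomodule $E\subseteq Y$ with $1\in E$ and $ER=RE=Y$. The multiplication map $E\otimes T\to T$ has kernel isomorphic to $(E/F)\otimes T$, and it sends the minimal object $E\otimes U$ onto $YU$. For $e\in E$ and $u\in U_0$, the element $e\otimes u-1\otimes eu$ lies both in the kernel and in $E\otimes U$. So both pieces of $E\otimes U$ are admissible, and $YU$ is minimal.

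Next take dual bases $e_i$ of $E$ and $e^i$ of $E^*$. Give $E^*$ the coaction for which $\sum e^i\otimes e_i$ is coinvariant. The colinear map
$$T\to E^*\otimes T:\quad t\mapsto\textstyle\sum e^i\otimes e_it$$
is split by evaluation at $1\in E$, with complement $(E/F)^*\otimes T$. The preimage of the minimal object $E^*\otimes U$ is $\{t:Yt\subseteq U\}$, which contains $U_0$. The image of $E^*\otimes U$ in the cokernel contains $(E/F)^*\otimes U$. Again both pieces are admissible, and hence minimal.
\end{proof}

\subsection{A lower bound}\label{olson}
\begin{prop}
For all frames $U$ and $V$, $\ |UV|\ge|U|+|V|-1$.
\end{prop}

\begin{proof}
Take $U_0=R$ in \S\ref{minimal}, and let $Y$ be a minimal frame. By Lemma \ref{minimal}(iii), the subalgebra $Q=\{t:Yt\subseteq Y\}$ is a minimal frame. Suppose that $Q\ne R$. Then $\ov Q\cap C^+$ is a nonzero triangular $R$-module of dimension $|Q|-1$, so it contains a one-dimensional submodule $Fu$. Now $uQ\subseteq\ov Q\cap C^+$, whereas $\dim uQ=|Q|$ by \eqref{inj}. This contradiction shows that $R$ is minimal, so $\kappa=|V|-1$.
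\end{proof}

\subsection{Tight pairs}\label{tight}
Let $\gamma_n$ be the least value of $|UV|-|U|-|V|$ over all frames $U,V\supseteq K^n$. By Proposition \ref{olson}, $-1\le\gamma_0\le\gamma_1\le\cdots$. If this sequence were strictly increasing, we would have $|K^{2n}|\ge2|K^n|+n-1$ for all $n$. Then $|K^{2^j}|/2^j$ would be unbounded, contrary to Lemma \ref{gap}(ii). So we may fix $n$ with $\gamma_n=\gamma_{n+1}$. From now on,
$$U_0=K^n,\qquad\gamma=\gamma_n,\qquad\nu(U)=|U|+\gamma.$$

\begin{defn}
A pair $(U,V)$ of frames containing $U_0$ is \emph{tight} if $\nu(UV)=\nu(U)+\nu(V)$.
\end{defn}

Let $(U,V)$ be tight. By Lemma \ref{minimal}(i) and the definition of $\gamma$, the constant $\kappa$ attached to $U_0$ and $V$ is $\nu(V)$. So the minimal frames are exactly those $U'$ for which $(U',V)$ is tight. For frames $U'$ and $Y$ we obtain the following rules, together with their mirrors.
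\begin{enumerate}
\item[(T1)] If $(U',V)$ is tight, then so is $(U+U',V)$.
\item[(T2)] If $YU_0\subseteq U$, then $(YU,V)$ is tight.
\item[(T3)] If $U'V\subseteq UV$, then $U'\subseteq U$.
\end{enumerate}
The first two restate Lemma \ref{minimal}. In (T3) we have $(U+U')V=UV$, and the definition of $\gamma$ then gives $|U+U'|\le|U|$.

Since $\gamma_n=\gamma_{n+1}$, there is a tight pair $(U,V)$ with $U,V\supseteq K^{n+1}$. Choose $j$ such that $K^j$ contains $UU_0$, $U_0U$, $VU_0$ and $U_0V$, and put
$$W=VK^jU.$$
Applying (T2) $j$ times with $Y=K$, and then with $Y=V$, shows that $(W,V)$ is tight. The mirror of (T2), applied with $K,\dots,K,U$, then shows that $(W,W)$ is tight.

Let $\mathcal R$ be the set of frames $I\supseteq W$ such that $(I,J)$ is tight whenever $(W,J)$ is. Let $\mathcal L$ be its mirror, and put $\mathcal G=\mathcal R\cap\mathcal L$. These sets contain $W$, and by (T1) they are closed under sums. If $I\in\mathcal R$ and $J\in\mathcal L$, then $(W,J)$ is tight, and so $(I,J)$ is tight.

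Applying (T2) to the factors of $W$ one at a time shows that $W\mathcal R\subseteq\mathcal R$. Likewise $\mathcal LW\subseteq\mathcal L$. Given finitely many frames $Y$, choose $N\ge1$ such that $W^N$ contains every $YU_0$ and every $U_0Y$. Then (T2) and its mirror give
\begin{equation}\label{words}
W^{N_0}Y_1W^{N_1}\cdots Y_kW^{N_k}\in\mathcal G
\end{equation}
for all $k\ge0$, all $N_i\ge N$, and all $Y_i$ in the given finite set.

\begin{lemma}
If $I,J\in\mathcal G$ and $\nu(I)\le\nu(J)$, then $I\subseteq J$.
\end{lemma}

\begin{proof}
Choose $N$ as in \eqref{words} for the frames $I$, $J$ and $I+J$. For each of them put $Y^\circ=W^NYW^N$, so that $\nu(Y^\circ)=\nu(Y)+2\nu(W^N)$.

Fix $k\ge1$. The frame $((I+J)^\circ)^k$ is the sum of the $2^k$ products $\Pi$ of $k$ factors from $\{I^\circ,J^\circ\}$. By \eqref{words}, $\nu$ is additive on all these products, so $\nu(\Pi)\le k\nu(J^\circ)$. Let $W\subseteq T_{\le h}$. By Lemma \ref{gap}(i), for large $M$ all the spaces $\ov{\Pi W^M}$ consist of elements of degree less than $k\nu(J^\circ)+\nu(W^M)-\gamma+h^2$. The dimension of their sum is therefore at most this number. That is,
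$$k\nu((I+J)^\circ)+\nu(W^M)-\gamma\le k\nu(J^\circ)+\nu(W^M)-\gamma+h^2.$$
So $k(|I+J|-|J|)\le h^2$ for every $k$, and $I+J=J$.
\end{proof}

\subsection{A filtration with constant layers}\label{filt}
\begin{prop}
There are positive integers $\rho$ and $m_0$, and an ascending chain of frames $A_m$ $(m\ge m_0-1)$ with union $T$, such that the following hold.
\begin{enumerate}
\item For $a,e\ge m_0-1$, the pair $(A_a,A_e)$ is tight, $A_aA_e=A_{a+e}$ and $\nu(A_a)=\rho a$.
\item If $a\ge m_0$ and $Y$ is a frame with $A_{a-1}\subsetneq Y\subseteq A_a$, then $A_eYA_e=A_{a+2e}$ for some $e\ge m_0$.
\end{enumerate}
\end{prop}

\begin{proof}
The values of $\nu$ on $\mathcal G$ are positive, since $|W|\ge2$. Let $\rho$ be their greatest common divisor. It is already the greatest common divisor of the values on finitely many members $W,I_1,\dots,I_s$. Choose $N$ as in \eqref{words} for the $I_i$. The multiplicative semigroup generated by $W^N$, $W^{N+1}$ and the $W^NI_iW^N$ lies in $\mathcal G$, and $\nu$ is additive on it. So it contains a frame $A_m$ with $\nu(A_m)=\rho m$ for every large $m$, say for $m\ge m_0-1\ge1$. By Lemma \ref{tight}, $A_m$ is the only member of $\mathcal G$ with this value, and the $A_m$ form a chain. The chain contains all high powers of $W$, so its union is $T$. This proves (i).

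For (ii), take $A_e$ to be a high power of $W$. By \eqref{words}, $A_eYA_e\in\mathcal G$, so it equals $A_{a+2e}$ or $A_eA_{a-1}A_e$. In the second case (T3) and its mirror give $Y\subseteq A_{a-1}$, which is false.
\end{proof}

\section{The layers have rank one}\label{rankone}

For $a\ge m_0$ put $B_a=A_a/A_{a-1}$, a Hopf bimodule of rank $\rho$. Multiplication gives surjections $B_a\otimes_RB_e\to B_{a+e}$. In this section the subscript of $B$ is always at least $m_0$, and $X$ denotes an object of $\M$ of finite rank.

\subsection{Stable subobjects}\label{stable}
\begin{lemma}
Every subobject $P\subseteq X\otimes_RB_a$ satisfies $|PB_e|\ge|P|$.
\end{lemma}

\begin{proof}
Use \S\ref{minimal} with $V=A_e$, so that $\kappa=\rho e$. The preimage $\tilde P$ of $P$ in $X\otimes_RA_a$ is admissible, so $|\tilde PA_e|\ge|\tilde P|+\rho e|X|$. By Lemma \ref{minimal}(ii),
$$|X\otimes_RA_{a+e-1}|=|X\otimes_RA_{a-1}|+\rho e|X|.$$
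Subtracting gives the result.
\end{proof}

Call $P$ \emph{stable} if $|PB_e|=|P|$ for all $e\ge m_0$. For a finite dimensional comodule $E$, the object $E\otimes B_a$ is stable, and $E\otimes P$ is stable whenever $P$ is.

A \emph{multiplication map} is a map $\pi:X\otimes_RB_a\to X'\otimes_RB_{a+b}$ induced either by a morphism $X\to X'$, with $b=0$, or by a morphism $X\to X'\otimes_RB_b$ followed by multiplication. Such maps commute with right multiplication by $B_e$. Put $P'=P\cap\ker\pi$ and $P''=\pi(P)$. Then $|P|=|P'|+|P''|$ and $|PB_e|\ge|P'B_e|+|P''B_e|$. So, by the lemma, $P'$ and $P''$ are stable whenever $P$ is.

We also need a version of stability for $R$-submodules, which carry no coaction. An $R$-submodule $L\subseteq F\otimes_RB_a$ is \emph{stable} if $\dim LB_e=\dim L$ for all $e\ge m_0$. An $R$-submodule $L'\subseteq B_b\otimes_RF$ is \emph{stable} if $\dim B_eL'=\dim L'$ for all $e\ge m_0$.

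\subsection{Uniformity}\label{uniform}
For $P\subseteq X\otimes_RB_a$ and $L'\subseteq B_b\otimes_RF$, the product $PL'$ is a subspace of $X\otimes_RB_{a+b}\otimes_RF$.

\begin{lemma}
Let $L'\subseteq B_b\otimes_RF$ be stable, and let $P_0\subseteq X\otimes_RB_a$ be any subobject. Then
$$\dim P_0B_eL'=|P_0B_e|\cdot\frac{\dim L'}{\rho}.$$
\end{lemma}

\begin{proof}
Let $\theta$ be the infimum of $\dim PL'/|P|$, over all $X$, all $a$ and all nonzero stable $P\subseteq X\otimes_RB_a$. For a multiplication map $\pi$, with $P'$ and $P''$ as in \S\ref{stable},
\begin{equation}\label{super2}
\dim PL'\ge\dim P'L'+\dim P''L'.
\end{equation}
So $\theta$ may be computed using simple $X$ only. For such $X$ the ranks $|X\otimes_RB_a|$ are bounded, by Lemma \ref{gap}(ii),(iii). Hence $\theta$ is attained. Call a nonzero stable $P$ \emph{extremal} if it attains $\theta$. If $P$ is extremal, so is $E\otimes P$ for $E\ne0$. By \eqref{super2}, so is every nonzero image of $P$ under a multiplication map.

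Start with an extremal $P\subseteq X\otimes_RB_a$. Since $X$ is projective, there is a finite dimensional subcomodule $E\subseteq X^\vee$ such that evaluation sends $E\otimes P$ to a nonzero $P_1\subseteq B_a$. This $P_1$ is extremal. Applying Proposition \ref{filt}(ii) to the preimage of $RP_1$ in $A_a$, we find $c$ with $B_cP_1B_c=B_{a+2c}$.

Choose a finite dimensional subcomodule $E'\subseteq B_c$ with $E'P_1=B_cP_1$. Then $B_cP_1$ is an image of $E'\otimes P_1$, so it is extremal, and in particular stable. Its rank is therefore $|B_cP_1B_c|=\rho$, so $B_cP_1=B_{a+c}$. Since $L'$ is stable, it follows that $\theta=\dim L'/\rho$.

Consequently $E\otimes B_e$ is extremal for all $e$ and all $E\ne0$. If $E$ is a finite dimensional subcomodule generating $P_0$, then $P_0B_e$ is the image of $E\otimes B_e$ under a multiplication map. So $P_0B_e$ is extremal or zero, as required.
\end{proof}

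\subsection{Divisibility}\label{div}
\begin{prop}
Let $L$ be an $R$-submodule of $F\otimes_RB_a$.
\begin{enumerate}
\item $\dim LB_e\ge\dim L$ for all $e\ge m_0$.
\item If $L$ and $L'\subseteq B_b\otimes_RF$ are stable, then $\rho$ divides $\dim L\cdot\dim L'$.
\end{enumerate}
\end{prop}

\begin{proof}
Use the mirror of \eqref{galois} to identify $T\otimes_RB_m$ with $T\otimes(F\otimes_RB_m)$. The left $T$-action and the coaction then involve only the first factor. Right multiplication by an element $u$ of $R$ or of $B_e$ becomes
$$(t\otimes\ell)u=tu_{-1}\otimes\ell u_0.$$
So $P_N=K^N\otimes L$ is a subobject of $T\otimes_RB_a$ in $\M$. Since $K^N$ is a free right $R$-module, $P_N$ has rank $|K^N|\dim L$. In particular $P_N\subseteq K^{N'}\otimes_RB_a$ for some $N'$, and the last two lemmas apply to it.

Fix $e$, and choose a finite dimensional subcomodule $E\subseteq B_e$ with $RE=B_e$. Choose $c$ such that $K^c$ contains the coefficient space of $E$ and its image under $S$. From the formula above and the identity $t\otimes\ell u=(tS(u_{-1})\otimes\ell)u_0$, we get
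$$K^{N-c}\otimes LB_e\ \subseteq\ P_NB_e\ \subseteq\ K^{N+c}\otimes LB_e\qquad(N\ge c).$$
Hence, by Lemma \ref{gap}(ii),
\begin{equation}\label{sandwich}
|P_NB_e|=|K^N|\dim LB_e+O(1)\qquad(N\to\infty).
\end{equation}
Since $|P_NB_e|\ge|P_N|$ by Lemma \ref{stable}, this proves (i).

For (ii), put $Z=(R\otimes L)B_eL'$. This is a finite dimensional $R$-submodule of the left $T$-module $T\otimes_R(B_{a+e+b}\otimes_RF)$. It is triangular, because $B_{a+e+b}\otimes_RF$ is a subquotient of $T\otimes_RF$. Now $K^NZ=P_NB_eL'$. By Lemma \ref{uniform} and \eqref{sandwich},
$$\lim_{N\to\infty}\frac{\dim K^NZ}{|K^N|}=\frac{\dim L\cdot\dim L'}{\rho}.$$
The left side is an integer, by Lemma \ref{growth}.
\end{proof}

\subsection{The value of $\rho$}\label{rho}
Put $\Lambda_m=F\bar1+\bar xA_m$. By \eqref{xbar} and \eqref{inj}, these are $R$-submodules of $C$ with union $C$, and $\dim\Lambda_m=|A_m|+1$.

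\begin{prop}
We have $\rho=1$, and $\Lambda_m=\ov{A_{m+1}}$ for all large $m$.
\end{prop}

\begin{proof}
Choose $c\ge m_0$ such that $x\in A_c$ and $\ov{A_m}\subseteq\Lambda_{m+c}$ for $m_0\le m<2m_0$. The last inclusion then holds for all $m\ge m_0$, by induction, because
$$\ov{A_{m+m_0}}\subseteq\Lambda_{m+c}A_{m_0}=\ov{A_{m_0}}+\bar xA_{m+m_0+c}\subseteq\Lambda_{m+m_0+c}.$$
So, for $m\ge m_0+c$ and $e\ge m_0$,
$$\ov{A_{m-c}}\subseteq\Lambda_m\subseteq\ov{A_{m+c}},\qquad\Lambda_mA_e=\ov{A_e}+\bar xA_{m+e}\subseteq\Lambda_{m+e}.$$
For $-c<j\le c$, let $L_m^j$ be the image of $\Lambda_m\cap\ov{A_{m+j}}$ in $\ov{A_{m+j}}/\ov{A_{m+j-1}}=F\otimes_RB_{m+j}$. Then $L_m^jB_e\subseteq L_{m+e}^j$, and
\begin{equation}\label{count}
\sum_j\dim L_m^j=\dim\Lambda_m-|A_{m-c}|=\rho c+1.
\end{equation}
The right side does not depend on $m$. By Proposition \ref{div}(i), it follows that each $L_m^j$ is stable, and that its dimension does not depend on $m$.

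The mirror argument gives finitely many stable submodules $L'\subseteq B_b\otimes_RF$, for various $b$, whose dimensions add up to $\rho c'+1$ for some $c'$. By Proposition \ref{div}(ii), $\rho$ divides $(\rho c+1)(\rho c'+1)$. Hence $\rho=1$.

Each $L_m^j$ now has dimension $0$ or $1$. Since $\Lambda_m\subseteq\Lambda_{m+1}$, we have $L_m^{j+1}\subseteq L_{m+1}^j$, so the dimension does not increase with $j$. By \eqref{count}, $L_m^j=0$ for $j\ge2$. Thus $\Lambda_m\subseteq\ov{A_{m+1}}$, and the two spaces have the same dimension.
\end{proof}

\subsection{The new variable}\label{variable}
\begin{thrm}
There is $z\in T$ with $\varepsilon(z)=0$ such that $T=R[z;\tau^r_\chi,\partial]$ for some $\tau^r_\chi$-derivation $\partial$, and $\Delta(z)\in1\otimes z+T\otimes R$.
\end{thrm}

\begin{proof}
\textbf{Step 1:} There is a frame $U$ with $\ov U=F\bar1+F\bar x$.

Fix a large $m$, and let $D=\{u\in C:uA_m\subseteq\ov{A_{m+1}}\}$. This is a finite dimensional $R$-submodule, and it contains $\bar1$ and $\bar x$ by Proposition \ref{rho}. It is a left coideal, because for $u\in D$ and $t\in A_m$,
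$$u_1\otimes u_2t=\Delta(ut_2)\,(S^{-1}(t_1)\otimes1)\in C\otimes\ov{A_{m+1}}.$$
By Takeuchi's theorem, $D=\ov U$ for the frame $U=\{t:t_1\otimes\ov{t_2}\in T\otimes D\}$. Then $UA_m\subseteq A_{m+1}$, and Proposition \ref{olson} gives $|U|\le2$.

\textbf{Step 2:} $\bar x$ is primitive in $C$.

By Step 1 and the counit axiom, $\Delta(\bar x)=\bar x\otimes\bar1+g\otimes\bar x$ for some $g\in C$. Computing $\Delta(\bar xr)$ in two ways gives $g\,\tau^r_\chi(r)=\chi(r)g$. So $gr=\varepsilon(r)g$ for all $r\in R$, and $gT=gF[x]$.

Choose $s\in U$ with $\bar s=\bar x$. Then $s_1\otimes\ov{s_2}=s\otimes\bar1+t\otimes\bar x$ for some $t\in T$ with $\bar t=g$ and $\varepsilon(t)=1$. Coassociativity gives $t_1\otimes\ov{t_2}=t\otimes g$. Therefore
$$\bar1=\ov{t_2}\,S^{-1}(t_1)=gS^{-1}(t)\in gF[x].$$
So $g$ has degree $0$, and $g=\bar1$.

\textbf{Step 3:} The element $z$.

By Step 2, $U/R$ corresponds to the trivial $C$-comodule under Takeuchi's equivalence. So $U/R\cong R$ in the mirror of $\M$. That is, $U=R\oplus Rz$ with $Rz$ free and $\Delta(z)\in1\otimes z+T\otimes R$. We may assume that $\bar z=\bar x$, so that $\varepsilon(z)=0$.

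Write $zr=\tau(r)z+\partial(r)$ with $\tau(r),\partial(r)\in R$. Applying the coaction of $U/R$ gives $\Delta\tau=(\id\otimes\tau)\Delta$. Passing to $C$ gives $\varepsilon\tau=\chi$. Hence $\tau=\tau^r_\chi$, and $\partial$ is a $\tau$-derivation.

\textbf{Step 4:} The powers of $z$ form a left $R$-basis of $T$.

By induction $\ov{U^k}=F\bar1+\bar xU^{k-1}$, so $|U^k|=k+1$ by \eqref{inj}. The map $R\to U^k/U^{k-1}$ sending $r$ to $rz^k$ is an epimorphism between objects of rank one in the mirror of $\M$. So it is bijective, and $U^k$ is free on $1,z,\dots,z^k$.

By Proposition \ref{rho}, $UA_m=A_{m+1}$ for all large $m$. Thus $(U^k+A_k)A_m=A_{m+k}$ for $k\ge m_0$. Proposition \ref{olson} now gives $|U^k+A_k|\le k+1=|U^k|$. So $A_k\subseteq U^k$, and $T=\bigcup_kU^k$.
\end{proof}

\section{Hopf Ore extensions}\label{proofs}

\subsection{Proof of Theorem \ref{main}}\label{pfmain}
(i) Theorem \ref{variable}, applied to $T^{\mathrm{cop}}$, gives a variable satisfying \eqref{normal} with $\sigma=\tau^\ell_\chi$. Note that $\Delta\sigma=(\sigma\otimes\id)\Delta$. Using this, (b) says that $\Delta$ respects the relations $xr=\sigma(r)x+\delta(r)$. Condition (a) says that $\varepsilon$ respects them and that the counit axiom holds on $x$. Condition (c) is coassociativity on $x$.

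(ii) By the same reading of (a)--(c), $T$ is a bialgebra with sub-bialgebra $R$. Put $D_0=R$ and $D_k=\Delta^{-1}(D_{k-1}\otimes T+T\otimes R)$. As for the coradical filtration \cite[\S5.2]{Mon}, these subspaces satisfy $\Delta(D_k)\subseteq\sum_iD_i\otimes D_{k-i}$ and $D_iD_j\subseteq D_{i+j}$. Since $x\in D_1$, their union is $T$. So the coradical of $T$ lies in $R$, by \cite[Lemma 5.3.4]{Mon}.

A map from a coalgebra to an algebra is convolution invertible as soon as its restriction to the coradical is \cite[Lemma 5.2.10]{Mon}. Hence both $T$ and $T^{\mathrm{op}}$ have antipodes, and so the antipode of $T$ is bijective.\qed

\subsection{Proof of Theorem \ref{crit}(i),(ii)}\label{pfcrit}
Write $\Theta=\sum a_i\otimes p_i$ with the $a_i$ linearly independent, and let $Q$ be the span of the $p_i$. By (a), $x\in Q$, so $d\ge1$. By (c),
\begin{equation}\label{Q}
\Delta(p)\in p\otimes1+R\otimes Q\qquad(p\in Q).
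\end{equation}
Let $p\in Q$ have degree $d$ and leading coefficient $r$. By \eqref{normal},
$$\Delta(p)\in\Delta(r)(x^d\otimes1)+T_{\le d-1}\otimes T.$$
Comparing this with \eqref{Q} gives $\Delta(r)=r\otimes1$, so $r\in F$. It follows that
$$\Theta\in y\otimes x^d+R\otimes T_{\le d-1}\qquad\text{with }0\ne y\in R.$$
Take the coefficient of $1\otimes x^d$ in (b), and apply $\id\otimes\varepsilon$. This gives
\begin{equation}\label{ynormal}
y\,\tau^r_{\varepsilon\sigma^d}(r)=\sigma(r)\,y\qquad(r\in R),
\end{equation}
so $yR=Ry$.

Suppose that $d>1$, and take $p\in Q$ monic of degree $d$. Then
$$\Delta(p)\in y^d\otimes x^{d^2}+T\otimes T_{\le d^2-1},$$
whereas $\Delta(p)\in T\otimes T_{\le d}$ by \eqref{Q}. So $y^d=0$, and $Ry$ is a nonzero nilpotent ideal. This proves (ii), once (i) is known.

Suppose that $d=1$. Then $\Theta=a\otimes x+w$, with $a=y$ and $w\in R\otimes R$. The coefficient of $1\otimes1\otimes x$ in (c) gives $\Delta(a)=a\otimes a$. Condition (a) gives $\varepsilon(a)=1$ and $w\in R^+\otimes R^+$. So \eqref{standard} holds, and $T$ is a HOE.

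Conversely, suppose that some variable $x'$ satisfies \eqref{HOE}. Then $R+Rx'$ is a subcoalgebra. By \eqref{xbar} for the variable $x'-\varepsilon(x')$, its image $u$ in $C$ spans an $R$-submodule and satisfies $uT=C^+$. Hence $uF[x]=\bar xF[x]$, and $u\in F^\times\bar x$.

So $R+Rx'$ and $R+Rx$ are right coideals and $R$-sub-bimodules with the same image in $C$. By \S\ref{gap} for $T^{\mathrm{cop}}$, they are equal:
\begin{equation}\label{same}
R+Rx'=R+Rx.
\end{equation}
Thus $R+Rx$ is a subcoalgebra, and $d=1$.\qed

\subsection{Proof of Corollary \ref{conseq}}
(i) By Theorems \ref{main} and \ref{crit}, the extensions of the Hopf structure are given, after a change of variable, by those $\Theta=a\otimes x+w$ as in \eqref{standard} that satisfy (a)--(c). The coefficient of $1\otimes x$ in (b) is equivalent to \eqref{ynormal} with $y=a$ and $d=1$, which is the first displayed identity. The constant term of (b) is the second identity, and (c) is the third. The condition $\varepsilon\delta=0$ follows on applying $\varepsilon\otimes\varepsilon$ to the second identity.

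(ii) We saw in \S\ref{pfmain} that the coradical of $T$ lies in $R$, so it equals the coradical of $R$. After the change of variable, $\sigma$ is a winding automorphism, and hence is locally finite dimensional. For affine $R$ this implies $\GKdim T=\GKdim R+1$, exactly as in \cite[\S2.6]{BOZZ}.

(iii) Let $z$ be a variable satisfying \eqref{standard}. By \eqref{same}, $x=uz+r$ with $u\in R^\times$ and $r\in R$. Writing $w=\sum w'\otimes w''$, the antipode axiom gives $S(z)=-a^{-1}(z+\sum w'S(w''))$. So $S(x)=S(z)S(u)+S(r)$ has the stated form.\qed

\subsection{Extensions which are not HOEs}
The following examples prove Theorem \ref{crit}(iii). In each of them $\delta=0$, and Theorem \ref{main}(ii) supplies the antipode.

\begin{exs}
(i) Let $\operatorname{char}F\ne2$, and let $R$ be Sweedler's four-dimensional Hopf algebra. It is generated by $g$ and $y$, with
$$g^2=1,\quad y^2=0,\quad gy=-yg,\quad\Delta(g)=g\otimes g,\quad\Delta(y)=g\otimes y+y\otimes1.$$
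Let $\chi(g)=-1$ and $\chi(y)=0$. Then $\sigma=\tau^\ell_\chi$ negates both $g$ and $y$. On $T=R[x;\sigma]$, define $\varepsilon(x)=0$ and
$$\Delta(x)=x\otimes1+g\otimes x+y\otimes x^2.$$
Each of the three summands anticommutes with $g\otimes g$, $g\otimes y$ and $y\otimes1$, so (b) holds. The summands also anticommute with one another, so $x^2$ is primitive. Both sides of (c) are then equal to
$$g\otimes x\otimes1+y\otimes x^2\otimes1+g\otimes g\otimes x+g\otimes y\otimes x^2+y\otimes1\otimes x^2.$$
Condition (a) is clear. Here $d=2$, so $T$ is not a HOE of $R$.

(ii) Let $\operatorname{char}F=p>0$, and let $R=F[y]/(y^p)$ with $y$ primitive. For any $q=p^k$ with $k\ge1$, define on $T=R[x]$
$$\varepsilon(x)=0,\qquad\Delta(x)=x\otimes1+1\otimes x+y\otimes x^q.$$
Then $x^q$ is primitive, and (a)--(c) follow at once. This $T$ is the coordinate ring of the semidirect product formed from a classical non-linear action of $\alpha_p$ on the additive group. Here $d=q$, so $d$ can be arbitrarily large, even when $R$ is connected and $T$ is commutative.
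\end{exs}

\begin{rem}
Theorem \ref{crit}(ii) goes beyond \cite{Hu} even for commutative affine domains. Let $F$ be imperfect of characteristic $p$, and let $c\in F\setminus F^p$. Then $R=F[s,t]/(s^p-ct^p)$, with $s$ and $t$ primitive, is a Hopf algebra and a domain. But $s\otimes t-t\otimes s$ is a nonzero element of $R\otimes R$ whose $p$th power is zero.
\end{rem}

\end{document}
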